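# CONSTRAINED RANDOMISATION OF TIME SERIES IN NEARLY LINEAR TIME

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a scheme that rearranges a time series of length $N$ at random while keeping the whole periodogram of its normal scores. For a monotonically distorted Gaussian process, it provably matches the Fourier amplitudes to root mean square error $N^{-1}$ in $N$ operations, both up to powers of $\log N$. The autocovariance discrepancy, summed over all $N$ lags, then tends to zero. We also prove that no scheme whose phases stay diffuse can improve on the order $N^{-1}$.

## 1. INTRODUCTION

A surrogate series has to meet two competing demands. It must share the values and linear correlations of the data so closely that a test for nonlinearity does not react to the mismatch. It must also be random in other respects, so returning a shifted copy of the data is useless.

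Schreiber and Schmitz [1], following Ref. [2], express the first demand as a cost function on permutations and minimise it by simulated annealing. Their basic cost is the discrepancy of the autocovariances at all lags. They obtain no bound on the running time, or on the randomness that survives at a given accuracy. To our knowledge, later work has not supplied these bounds either.

This paper supplies both for the basic cost, taken with periodic lags and applied to the Gaussianised data. Annealing is replaced by a Fourier iteration with a decreasing amount of phase noise. We first describe the problem, the existing schemes and the new one. We then prove convergence and a lower bound that matches up to logarithms, and close with applications.

## 2. SURROGATE DATA

### 2.1 Null hypothesis and constraints

The data are $s_0,\dots,s_{N-1}$, with $N$ even and no ties. The null hypothesis is $s_n=h(x_n)$, where $h$ is unknown and strictly increasing, and $x$ is a centred stationary Gaussian process of unit variance. We assume that its autocorrelations $\rho_j$ and spectrum $f(\omega)=\sum_j\rho_je^{ij\omega}$ satisfy, for some constant $B$,
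$$1/B\le f\le B,\qquad \sum_{j\ge1}j\rho_j^2\le B. \tag{1}$$

Let $\Phi$ be the standard normal distribution function, and let $q_j=\Phi^{-1}(j/(N+1))$, $1\le j\le N$, be the normal scores. For $y\in\mathbb R^N$, let $S(y)$ be the scores arranged in the rank order of $y$. With $|\cdot|$ the Euclidean norm,
$$d(y)=|S(y)-y|$$
is the distance from $y$ to the nearest rearrangement of the scores. The Gaussianised data are $z=S(s)$. They do not depend on $h$. Every rearrangement $p$ of the scores defines a surrogate, namely the measured values in the rank order of $p$.

We use the unitary transform $\hat y_k=N^{-1/2}\sum_ny_ne^{-2\pi ikn/N}$, and "mode" means an index $1\le k<N/2$. Let $\mathcal T$ be the torus of real series that have $|\hat y_k|=|\hat z_k|$ at all modes and share $\hat z_0$ and $\hat z_{N/2}$. Its coordinates are the phases $\phi_k=\arg\hat y_k$.

Following Ref. [5], we measure the *accuracy* of a pair $(p,y)$, with $y\in\mathcal T$, by $|p-y|/\sqrt N$. This bounds the root mean square error of the Fourier amplitudes of $p$. The cost function is
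$$E(p)=\sum_{\tau=0}^{N-1}|\Gamma_p(\tau)-\Gamma_z(\tau)|,\qquad \Gamma_p(\tau)=\frac1N\sum_np_np_{(n+\tau)\bmod N}. \tag{2}$$

### 2.2 Existing schemes

The amplitude adjusted Fourier transform [3] Gaussianises the data, randomises the phases and rank-orders once. The standard estimate for this step, reproduced in Lemma 2, gives accuracy $N^{-1/2}$ up to logarithms.

The iterated version [4] alternates between imposing amplitudes and imposing values. Numerically it saturates at an inverse power of $N$ that depends on the process, a behaviour left unexplained in Ref. [4]. Venema, Ament and Simmer [6] improve it empirically by adjusting only a fraction of the values at each step. Räth and coworkers [7, 8] find that the iteration can correlate the phases, and they advocate Gaussianising first. The iteration is an instance of alternating projections, familiar from phase retrieval [9]. General convergence results for such iterations [10] do not give the size of the remaining gap as a function of $N$.

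Exchanges of pairs of points go back at least to Hunter and Kearney [11]. Combined with continuous optimisation, they have a reported best-case running time of order $N\log N$ [12]. The general convergence theorem for annealing [13] requires logarithmic cooling and yields no polynomial time bound here. Moreover, the global minima of Eq. (2) include the data themselves.

### 2.3 Dithered scheme

Put
$$\ell=\log N,\quad Q=\ell^{50},\quad r=Q/N,\quad \varepsilon_t=\ell N^{-1/2}(1-\ell^{-3})^t,\quad \gamma_t=Q\varepsilon_t .$$
Let $T$ be the first $t$ with $\varepsilon_t\le Q^4/N$, so that $T\le\ell^4$. No exponent has been optimised. We call the intervals $[jr,(j+1)r)$, $j\in\mathbb Z$, *cells*.

1. Draw each $\tilde z_n$ independently and uniformly from the cell containing $z_n$. Let $a_k$ be the Fourier amplitudes of $\tilde z$, and let $\Lambda$ be the set of modes with $a_k\ge1/\ell$.
2. Rotate all modes of $\tilde z$ by independent uniform angles. Call this operator $U$, and set $y^0=U\tilde z$.
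3. For $t=0,\dots,T-1$, obtain $y^{t+1}$ from $y^t$ by changing only the phases in $\Lambda$:
   - *Correction.* Replace $\phi_k$ by the phase of mode $k$ of $S(y^t)$, unless that coefficient vanishes.
   - *Dither.* Add $\gamma_t\xi_k/a_k$ to $\phi_k$, with fresh independent standard normal $\xi_k$.
4. Return $p=S(y^T)$.

A run is *successful* if $d(y^t)\le\varepsilon_t\sqrt N$ for all $0\le t\le T$. This can be checked during the run. Each iteration needs one sort and two Fourier transforms, so the total is $O(N\ell^5)$ real operations. Let $y^*\in\mathcal T$ have the phases of $y^T$.

**Theorem 1.** *Under the null hypothesis, with probability tending to one uniformly for fixed $B$, the run is successful and*
$$\frac{|p-y^*|}{\sqrt N}\le\frac{2Q^4}{N},\qquad E(p)\le\frac{\ell Q^4}{\sqrt N},\qquad |p-Uz|\le Q\ell^5. \tag{3}$$
*For any data, the conditional law of the phases of $y^*$, restricted to successful runs, has density at most $\exp(3N/\ell^{46})$ relative to independent uniform phases.*

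The last bound in Eq. (3) says that $p$, whose norm is about $\sqrt N$, lies within polylogarithmic distance of an ordinary phase randomised surrogate. The density bound says that the entropy lost per phase tends to zero.

**Theorem 2.** *Suppose that at most $N/\ell$ modes have $|\hat z_k|<1/\ell$, which under the null hypothesis has probability tending to one. There is an absolute constant $C$ such that, for large $N$ and $0<\varepsilon\le1/N$, the set $\{y\in\mathcal T:d(y)\le\varepsilon\sqrt N\}$ has uniform measure at most $C^N(N\varepsilon)^{N/4}$.*

Consequently, for a small absolute constant $c$, any scheme whose phases have density at most $e^N$ reaches accuracy $c/N$ with probability at most $e^{-N}$, whatever its running time. In this class Theorem 1 is optimal up to logarithms.

## 3. CONVERGENCE

A correction makes progress when $S(y)-y$ has a component tangent to the torus. We show that this fails only on a set of extremely small Gaussian measure, and that the dither keeps the iterates out of that set. The dither is much larger than the current error. It nevertheless does little harm, because it mostly exchanges ranks and hardly changes the sorted values.

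The use of noise to control adaptive choices is borrowed from adaptive data analysis [14]. The division into sparse and spread vectors comes from random matrix theory [15].

Below, $c$ and $C$ are positive constants depending only on $B$, $N$ is large, and "whp" means with probability tending to one.

**Reduction to a periodic process—** Let $\Sigma_0$ be the covariance matrix of $x$. Let $\Sigma$ be the circulant matrix with entries $(1-j/N)\rho_j+(j/N)\rho_{N-j}$ at lag $j$ [16]. Its diagonal is one. Its eigenvalues are Rayleigh quotients of $\Sigma_0$ and so lie in $[1/B,B]$. In Frobenius norm,
$$\|\Sigma_0-\Sigma\|_F^2=2\sum_{j=1}^{N-1}(N-j)\frac{j^2}{N^2}(\rho_j-\rho_{N-j})^2\le4\sum_jj\rho_j^2\le4B .$$
The relative entropy of $\mathcal N(0,\Sigma_0)$ with respect to $\mu=\mathcal N(0,\Sigma)$ is therefore at most $C$. An event of probability $\delta$ under the second law has probability at most $(C+\log2)/\log(1/\delta)$ under the first. This remains true when the randomness of the scheme is included.

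We may thus assume $x\sim\mu$. Its modes are then independent circular complex Gaussians, and $X=Ux$ also has law $\mu$.

**Two Gaussian estimates—**

**Lemma 1.** *(a) If a Gaussian vector $Y$ has standard normal coordinates and a covariance matrix of norm at most $b$, then $\operatorname{Var}\sum f_n(Y_n)\le b\sum\operatorname{Var}f_n(Y_n)$.*

*(b) Let $Y_1,\dots,Y_M$ be jointly Gaussian, each of dimension one or two, with joint covariance between $cI$ and $CI$. If $|f_n|\le K$, then $\sum f_n(Y_n)$ deviates from its mean by $\delta M$ or more with probability at most $4\exp(-c\delta^2M/K^2)$.*

*Proof.* (a) Expand in Hermite polynomials. Degree $j$ contributes a quadratic form in the $j$th entrywise power of the covariance matrix. By Schur's inequality this power has norm at most $b$.

(b) Write $Y=Y'+\sigma\zeta$, with $\zeta$ independent white noise and $\sigma>0$ constant. Given $Y'$, apply Hoeffding's inequality. The conditional mean is a sum of Gaussian smoothings of the $f_n$, so it is $CK\sqrt M$-Lipschitz in $Y'$. Gaussian concentration controls its fluctuation. ∎

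**The starting point—**

**Lemma 2.** *If $X\sim\mu$, then $d(X)\le\sqrt\ell$ whp.*

*Proof.* Let $\nu$ be the standard normal law conditioned on $I=[-2\sqrt\ell,2\sqrt\ell]$. This interval contains the scores, and whp all $X_n$. For a law on $I$ with distribution function $F$, Theorem 1 of Ref. [17] bounds the quadratic Wasserstein distance by
$$W_2(F,\nu)^2\le4\int_I\frac{(F-F_\nu)^2}{F_\nu'} .$$
We have $F_\nu'\ge\Phi'$ and $|F_\nu-\Phi|\le N^{-2}$, so replacing $F_\nu$ by $\Phi$ costs a constant factor and a term $o(1/N)$.

For the empirical distribution of $X$, Lemma 1(a) gives $\mathbb E(F-\Phi)^2\le C\Phi(1-\Phi)/N$. For the scores the same bound holds deterministically. Since $\Phi(1-\Phi)\le C\Phi'$, both integrals have expectation at most $C\sqrt\ell/N$. Finally, $d(X)/\sqrt N$ is the $W_2$ distance between the two empirical laws. The triangle and Markov inequalities finish the proof. ∎

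Since $S(x)=z$ and $|\tilde z-z|\le r\sqrt N$, it follows that whp
$$|x-z|\le\sqrt\ell,\quad |y^0-X|\le2\sqrt\ell,\quad d(y^0)\le\ell,\quad \max_k|\hat z_k|\le C\sqrt\ell. \tag{4}$$

The expected number of modes with $|\hat x_k|<2/\ell$ is at most $2BN/\ell^2$. On the event (4), at most $4\ell^3$ modes of $z$ or of $\tilde z$ differ from those of $x$ by more than $1/\ell$. Hence whp the hypothesis of Theorem 2 holds and $|\Lambda|\ge N/4$.

**The iterates stay typical—** Let $\mathcal S_t$ be the event that $d(y^j)\le\varepsilon_j\sqrt N$ for all $j<t$.

**Lemma 3.** *Given the data and $\tilde z$, the law of the phases of $y^t$, restricted to $\mathcal S_t$, has density at most $e^{3Nt/Q}$. Moreover, for every Borel set $\mathcal B$ and $t\le T$,*
$$\Pr\bigl(d(x)\le\sqrt\ell,\ \mathcal S_t,\ y^t\in\mathcal B\bigr)\le e^{CN/\ell^{46}}\mu(\mathcal B).$$

*Proof.* Put $g=S(y^t)-y^t$. A correction moves mode $k$ to the point of its circle nearest to $\hat y^t_k+\hat g_k$, and hence by at most $2|\hat g_k|$. The phase changes $\Delta_k\in(-\pi,\pi]$ thus satisfy $\sum a_k^2\Delta_k^2\le5|g|^2$.

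Suppose $|g|\le\varepsilon_t\sqrt N$. The total phase increments, multiplied by $a_k/\gamma_t$, have law $\mathcal N(v,I)$ on $\mathbb R^\Lambda$ with $|v|^2\le5N/Q^2$. The density of this law is at most
$$(1+1/Q)^{|\Lambda|/2}e^{Q|v|^2/2}\le e^{3N/Q}$$
times that of $\mathcal N(0,(1+1/Q)I)$. Increments of the latter kind preserve uniform phases. Induction gives the first claim.

Let $\psi_\Sigma$ and $\psi_I$ be the densities of $\mu$ and of white noise. We next show that the law of $\tilde z$, restricted to $d(x)\le\sqrt\ell$, has density at most $e^{CN/\ell^{48}}\psi_\Sigma$.

Fix $y$ in the support of $\tilde z$. The density at $y$ is $r^{-N}$ times the probability that $d(x)\le\sqrt\ell$ and that each $z_n$ shares a cell with $y_n$. On that event $|x-y|\le2\sqrt\ell$ and $|y|\le2\sqrt N$. So the values of $\psi_\Sigma/\psi_I$ at $x$ and at $y$ differ by a factor of at most $e^{C\sqrt{\ell N}}$.

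Let $n_j$ count the scores in the $j$th occupied cell. There are $J_0\le C\sqrt\ell/r$ such cells. Under white noise $z$ is a uniform rearrangement, so the cells agree with probability
$$\frac{\prod n_j!}{N!}\le(N+1)^{J_0}\prod(n_j/N)^{n_j},$$
by the standard bound on multinomial coefficients.

Let $\pi_j$ be the normal mass of cell $j$. Then $n_j\le N\pi_j+2$ and $\pi_j\ge N^{-3}$, which gives $(n_j/N\pi_j)^{n_j}\le e^{C\ell}$. Also $\pi_j\le r\Phi'(y_n)e^{Cr\sqrt\ell}$ whenever $y_n$ lies in cell $j$. Altogether, the density at $y$ is at most
$$\psi_\Sigma(y)\exp\bigl(C\sqrt{\ell N}+CJ_0\ell+CNr\sqrt\ell\bigr)\le e^{CN/\ell^{48}}\psi_\Sigma(y).$$

Phase randomisation preserves $\mu$, so the same bound holds for $y^0$. Given $\tilde z$, the phases of $y^0$ are uniform. The first claim, with $T\le\ell^4$, now gives the second. ∎

**Tangent directions—** For a series $y$ with phases $\phi_k$, the vectors
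$$b_k(n)=-\sqrt{2/N}\,\sin(2\pi kn/N+\phi_k)$$
are orthonormal, and $\langle v,b_k\rangle=\sqrt2\,\operatorname{Im}(e^{-i\phi_k}\hat v_k)$. Let $P_y$ be the projection onto the span of those $b_k$ with $|\hat y_k|\ge1/\ell$.

A projection $P$ onto the span of any $\kappa N$ of the $b_k$ has diagonal entries $\kappa-N^{-1}\sum_k\cos(4\pi kn/N+2\phi_k)$. The map $k\mapsto2k \bmod N$ is at most two-to-one, so Parseval's identity gives
$$\sum_n(P_{nn}-\kappa)^2\le1. \tag{5}$$
We call a vector *$m$-sparse* if it has at most $m$ nonzero entries.

**Lemma 4.** *Whp, $X\sim\mu$ has the following property. If $y=X+e+e'$ with $|e|\le4\ell^4$ and $\max_k|\hat e'_k|\le N^{-1/3}$, then $|P_yv|\ge|v|/2$ for every $N/\ell^{12}$-sparse $v$.*

*Proof.* Let $\chi$ equal zero on $[0,1/\ell]$, one on $[2/\ell,\infty)$, and be linear in between. Let $W_y$ be the matrix with rows $\chi(|\hat y_k|)b_k$, so that $|W_yv|\le|P_yv|\le|v|$.

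Put $m=N/\ell^{12}$. An $m$-sparse $v$ has $|\hat v_k|\le\ell^{-6}|v|$ for all $k$. Hence, uniformly in such $v$,
$$\mathbb E|W_Xv|^2=\sum_{1\le k<N/2}\mathbb E\chi(|\hat X_k|)^2\,|\hat v_k|^2=(\tfrac12-o(1))|v|^2 .$$

We use Lemma 3.5 of Ref. [18]. For at most $N$ vectors $w_k\in\mathbb R^N$ with entries bounded by $\sqrt2$, and independent random signs, it gives
$$\mathbb E\sup_v\Bigl|\sum_k\pm\langle w_k,v\rangle^2\Bigr|\le C\sqrt m\,\ell^2\,\sup_v\Bigl(\sum_k\langle w_k,v\rangle^2\Bigr)^{1/2},$$
where the suprema run over $m$-sparse unit vectors. The rows of $\sqrt N\,W_X$ are independent and obey this entry bound. Symmetrisation therefore gives
$$\mathbb E\sup_v\bigl||W_Xv|^2-\mathbb E|W_Xv|^2\bigr|\le C\ell^{-4}.$$
Thus whp $|W_Xv|\ge0.6|v|$ for all $m$-sparse $v$.

The map $\zeta\mapsto\chi(|\zeta|)\zeta/|\zeta|$ is $C\ell$-Lipschitz on $\mathbb C$. Consequently
$$|W_yv-W_Xv|\le C\ell\,(\ell^{-6}|e|+N^{-1/3})|v|=o(|v|).\qquad∎$$

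Write $\lambda=\log\ell$. Let $G(y)$ denote a function $G$ applied coordinatewise, and let $\mathcal A_y$ be the span of $y$ and the constant vector $\mathbf 1$.

**Lemma 5.** *Let $\ell^7\le K\le\ell^8$, and let $G$ be measurable with $|G|\le K$. Outside a set of $\mu$-measure at most $e^{-N/\ell^{39}}$, every $y$ with $\|y\|_\infty\le2\ell$ satisfies*
$$|P_y(G(y)+v)|\ge c\,\operatorname{dist}(G(y),\mathcal A_y)-C\lambda^{-1/4}\sqrt N \tag{6}$$
*for all $m$-sparse $v$, where $m=4N/(K\lambda)^2$.*

*Proof.* Let $X\sim\mu$ and $M=N/2$. Let $\alpha_j$ be the coefficients of $G$ in the orthonormal Hermite basis, and put $\Delta^2=\sum_{j\ge2}\alpha_j^2$.

*Folding.* Define $(Fv)_n=(v_n+v_{n+M})/\sqrt2$ for $0\le n<M$. Put
$$w=FX,\qquad u_n=(X_n-X_{n+M})/\sqrt2 .$$
These vectors depend on the even and the odd frequencies respectively. They are therefore independent, and their covariances lie between $I/B$ and $BI$.

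Let $\Pi$ be the projection in $\mathbb R^M$ onto the span of the $Fb_k$ with $k$ even and $|\hat X_k|\ge1/\ell$. It depends only on $w$, and $|P_Xv|\ge|\Pi Fv|$ for all $v$. It satisfies Eq. (5) with $M$ in place of $N$. By independence of the modes, its rank is at least $M/4$ except with probability $e^{-cN}$.

*Conditional variance.* Put $\beta=1/(4B)$ and write $u=u'+\sqrt{2\beta}\,\zeta$, with $\zeta$ independent white noise. Given $(w,u')$, the coordinates of $V=FG(X)$ are independent. Their conditional variances $D_n\le2K^2$ are functions of $(w_n,u'_n)$.

Let $\theta=\rho_{N/2}$, which is $o(1)$ by Eq. (1). If $X'$ is obtained by redrawing $\zeta$, then $X_n$ has correlations $\theta$, $1-\beta$ and $\theta+\beta$ with $X_{n+M}$, $X'_n$ and $X'_{n+M}$. Hence
$$\mathbb ED_n=\sum_{j\ge0}\alpha_j^2\bigl[1+\theta^j-(1-\beta)^j-(\theta+\beta)^j\bigr]\ge\beta\Delta^2 .$$
Indeed, the bracket vanishes for $j=0,1$, and it is at least $2\beta-2\beta^2-o(1)\ge\beta$ for $j\ge2$. By Lemma 1(b),
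$$\sum_nD_n\ge M(\beta\Delta^2-1/\ell)$$
except with probability $4e^{-cN/\ell^{34}}$.

*Removing the sparse part.* Condition on $(w,u')$ satisfying these bounds on the rank and on $\sum D_n$. Fix a support of size at most $m$. Let $\Pi'$ be the projection onto the part of the range of $\Pi$ that is orthogonal to $\Pi Fv$ for all $v$ with this support. Then $|P_X(G(X)+v)|\ge|\Pi'V|$ for all these $v$. Since $\Pi-\Pi'$ is a projection of rank at most $m$, Eq. (5) gives
$$\mathbb E|\Pi'V|^2\ge\sum_n\Pi'_{nn}D_n\ge\tfrac14\sum_nD_n-2K^2(\sqrt M+m)\ge\tfrac18\beta N\Delta^2-CN/\lambda^2 .$$

Talagrand's inequality [19] states that a convex 1-Lipschitz function of independent variables bounded by $\sqrt2K$ deviates from its median by $\delta$ with probability at most $4e^{-c\delta^2/K^2}$. In particular, its median and its root mean square differ by at most $CK$. Taking $\delta=\lambda^{-1/4}\sqrt N$, we obtain
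$$|\Pi'V|\ge c\Delta\sqrt N-C\lambda^{-1/4}\sqrt N$$
except with probability $4\exp(-cN/(K^2\sqrt\lambda))$. The number of supports is at most $(eN/m)^m\le\exp(CN/(K^2\lambda))$, so a union bound makes the inequality hold for all supports at once.

*Comparison with the sample.* Apply Lemma 1(b) to the function $(G(\eta)-\alpha_0-\alpha_1\eta)^2\,1_{|\eta|\le2\ell}$, which is bounded by $CK^2\ell^2$. Except with probability $4e^{-cN/\ell^{38}}$, the condition $\|X\|_\infty\le2\ell$ implies
$$\operatorname{dist}(G(X),\mathcal A_X)^2\le N(\Delta^2+1/\ell).$$
Adding the exceptional probabilities proves the lemma. ∎

We now define one exceptional set $\mathcal B$. Put $L=\lfloor\lambda/\log\lambda\rfloor$ and $K_j=\ell^7\lambda^j$ for $0\le j\le L$, so that $K_L\le\ell^8$. Consider the $J\le5N\ell/Q$ cells that meet $[-2\ell,2\ell]$. Let $\mathcal B$ be the union of two families:

- the exceptional sets of Lemma 5, for all $K=K_j$ and all $G$ that vanish outside these cells and take on each of them a constant value in $\ell^{-1}\mathbb Z\cap[-K_j,K_j]$;
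- the sets of $y$ for which some union of these cells, of total length $b$, contains more than $N(b+\ell^{-17})$ coordinates of $y$.

There are at most $e^{J\ell}$ functions for each $j$, and $2^J$ unions. Lemmas 5 and 1(b) give
$$\mu(\mathcal B)\le e^{-N/\ell^{40}}. \tag{7}$$

**Lemma 6.** *Let $y\notin\mathcal B$ have the same sum and norm as $\tilde z$ and satisfy the conclusion of Lemma 4. Put $g=S(y)-y$ and $\varepsilon=|g|/\sqrt N$. If $Q^4/(2N)\le\varepsilon\le\ell/\sqrt N$, then $|P_yg|\ge c|g|$.*

*Proof.* Note that $\|y\|_\infty\le2\ell$. Call a cell *bad* if the scores assigned to the $y_n$ in it span more than $\varepsilon/\ell$. By monotonicity these spans do not overlap, so there are at most $C\ell^{3/2}/\varepsilon$ bad cells. Their total length is below $\ell^{-17}$, and they therefore contain at most $2N/\ell^{17}$ coordinates.

Within any other cell, $g_n/\varepsilon$ varies by at most $2/\ell$. Let $G$ take a rounded value of $g_n/\varepsilon$ on each such occupied cell, and let it be zero elsewhere. Then
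$$g/\varepsilon=G(y)+v^0+e,$$
where $v^0$ is supported on the coordinates in bad cells, $\|e\|_\infty\le3/\ell$, and $|G(y)|^2\le2N$. Put $G_j=G\,1_{|G|\le K_j}$. At most $2N/K_j^2$ coordinates of $G(y)$ exceed $K_j$ in modulus.

Suppose first that $|G_0(y)|\le\sqrt N/10$. Then $g/\varepsilon-G_0(y)-e$ is $4N/\ell^{14}$-sparse and has norm at least $0.8\sqrt N$. Lemma 4 gives $|P_yg|/\varepsilon\ge\sqrt N/4$.

Otherwise $|G_j(y)|>\sqrt N/10$ for every $j$. The vectors $G_{j+1}(y)-G_j(y)$ have disjoint supports, so one of them has squared norm at most $2N/L=o(N)$. For this $j$,
$$g/\varepsilon=G_j(y)+v+e'',\qquad |e''|=o(\sqrt N),$$
where $v$ is $4N/(K_j\lambda)^2$-sparse and $|v|\le3\sqrt N$.

The vectors $\mathbf 1$ and $y$ are asymptotically orthogonal, with norms asymptotic to $\sqrt N$. Sparsity and $\|y\|_\infty\le2\ell$ show that the projection of $v$ onto $\mathcal A_y$ has norm $o(\sqrt N)$. The same is true of $g/\varepsilon$, because
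$$|\langle g,\mathbf 1\rangle|\le Nr,\qquad 2|\langle g,y\rangle|=\bigl||z|^2-|\tilde z|^2-|g|^2\bigr|\le N(3r+\varepsilon^2),$$
and $r+\varepsilon^2=o(\varepsilon)$. Hence $\operatorname{dist}(G_j(y),\mathcal A_y)\ge\sqrt N/11$, and Eq. (6) gives the claim. ∎

**The effect of the dither—**

**Lemma 7.** *Let $|\Lambda|\ge N/4$ and $t<T$. Put $p=S(y^t)$, and let $y^+$ be the result of correcting $y^t$. Given the past, with probability at least $1-C\ell^{-5}$,*
$$d(y^{t+1})\le|y^+-p|+\ell^{-4}\varepsilon_t\sqrt N .$$

*Proof.* Write $\gamma=\gamma_t$ and $\varepsilon=\varepsilon_t$, and take the $b_k$ and $P$ at $y^+$. The linear part of the dither is $u=\sqrt2\,\gamma\sum_{k\in\Lambda}\xi_kb_k$, a Gaussian vector with covariance $2\gamma^2P$.

Except with probability $C/N$, we have $\max|\xi_k|\le2\sqrt\ell$ and $\|u\|_\infty\le4\gamma\sqrt\ell$. The nonlinear remainder then has norm at most $C\ell^2\gamma^2\sqrt N=o(\ell^{-4}\varepsilon\sqrt N)$. Since $d$ is 1-Lipschitz, it suffices to bound $d(p+u)$.

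Let $n_v(\eta)$ count the coordinates of $v$ that are at most $\eta$. No order statistic of $p+u$ differs from that of $p$ by more than $\|u\|_\infty$. On the event above, therefore,
$$d(p+u)^2\le\|u\|_\infty Z,\qquad Z=\int_{|\eta|\le3\sqrt\ell}|n_{p+u}(\eta)-n_p(\eta)|\,d\eta .$$
We bound $\mathbb EZ$ in three parts.

*Fluctuation.* By Eq. (5), at most 64 indices have $P_{nn}<1/8$. On the other indices, the correlation matrix of $u$ has norm at most 8. Also $\int\operatorname{Var}1_{p_n+u_n\le\eta}\,d\eta\le C\gamma$. By Lemma 1(a) and the Cauchy–Schwarz inequality, the standard deviation of $n_{p+u}$ has integral at most $C\sqrt\ell+C\ell^{1/4}\sqrt{N\gamma}$.

*Unequal variances.* Replace the variance $2\gamma^2P_{nn}$ of each $u_n$ by $\sigma^2=2\gamma^2|\Lambda|/N$. By Eq. (5), this changes $\mathbb En_{p+u}$ by at most $C\gamma\sqrt N$ in $L^1$ norm.

*Bias.* We have $n_p=(N+1)\Phi+O(1)$. For a standard normal $\zeta$, it follows that
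$$|\mathbb En_p(\eta-\sigma\zeta)-n_p(\eta)|\le C(1+N\gamma^2). \tag{8}$$

Since $N^{-1}\le\gamma\le N^{-1/3}$, the three parts give $\mathbb EZ\le C\sqrt{\ell N\gamma}$. Now use Markov's inequality and $N\gamma\ge Q^5$. Except with probability $C\ell^{-5}$,
$$d(p+u)^2\le C\ell^6\frac{N\gamma^2}{\sqrt{N\gamma}}\le C\ell^6Q^{-1/2}\varepsilon^2N=C\ell^{-19}\varepsilon^2N.\qquad∎$$

**Proof of Theorem 1—** The density bound is part of Lemma 3. For the other claims, whp all of the following hold:

- the bounds (4), the inequality $|\Lambda|\ge N/4$ and the property in Lemma 4;
- $|\xi_k|\le2\sqrt\ell$ for all variables drawn;
- the conclusion of Lemma 7 at every step, since $T\ell^{-5}\to0$;
- $y^t\notin\mathcal B$ whenever $\mathcal S_t$ occurs, by Lemma 3, Eq. (7) and a union bound over $t$.

On this event we prove $d(y^t)\le\varepsilon_t\sqrt N$ by induction. The case $t=0$ is in Eq. (4). Assume the bound up to time $t<T$, and put $g=S(y^t)-y^t$.

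The corrections made so far have total norm at most $2\sum_j\varepsilon_j\sqrt N\le2\ell^4$. The dithers have changed each mode by at most $2\sqrt\ell\sum_j\gamma_j\le N^{-1/3}$. Lemma 4 therefore applies to $y^t$.

A correction never increases the distance to $S(y^t)$. If $|g|\le\varepsilon_t\sqrt N/2$, Lemma 7 thus completes the step.

Otherwise Lemma 6 applies. For $k\in\Lambda$, let mode $k$ of $S(y^t)$ have modulus $R_k$ and phase $\phi_k+\Delta_k$. The correction lowers the squared distance in this mode by
$$2a_kR_k(1-\cos\Delta_k)\ge\frac{a_k}{R_k}(R_k\sin\Delta_k)^2=\frac{a_k}{R_k}\operatorname{Im}(e^{-i\phi_k}\hat g_k)^2,$$
and a mode with $R_k=0$ contributes zero. We have $R_k\le a_k+\ell$ and $a_k\ge1/\ell$, so $a_k/R_k\ge1/(2\ell^2)$. Summing over the modes and their conjugates gives
$$|y^+-S(y^t)|^2\le|g|^2-\frac{|P_{y^t}g|^2}{2\ell^2}\le(1-c\ell^{-2})\,\varepsilon_t^2N .$$
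Lemma 7 now yields $d(y^{t+1})\le(1-\ell^{-3})\varepsilon_t\sqrt N$, which closes the induction.

For the output $p=S(y^T)$, we have $|p-y^T|\le Q^4/\sqrt N$ and $|y^T-y^*|\le|\tilde z-z|\le Q/\sqrt N$. This is the first bound in Eq. (3). The Cauchy–Schwarz inequality, Parseval's identity and Eq. (4) give the second:
$$E(p)\le\Bigl(\sum_{k=0}^{N-1}\bigl(|\hat p_k|^2-|\hat z_k|^2\bigr)^2\Bigr)^{1/2}\le C\sqrt\ell\,|p-y^*|\le\frac{\ell Q^4}{\sqrt N}.$$
Finally, the corrections and dithers together have total norm at most $CQ\ell^{9/2}$, and $|y^0-Uz|\le r\sqrt N$. This gives the third bound. ∎

## 4. LIMIT OF ACCURACY

We prove Theorem 2. In this section the constants are absolute. Let $A_k=|\hat z_k|$, and let $\Lambda'$ be the set of modes with $A_k\ge1/\ell$. Then $|\Lambda'|\ge N/2-1-N/\ell\ge N/4$.

First we count the rearrangements within distance $\varepsilon\sqrt N$ of $\mathcal T$. Consecutive scores are more than $1/N$ apart, so the cubes of side $1/N$ centred at distinct rearrangements are disjoint. For the rearrangements being counted, these cubes lie within distance $R=2/\sqrt N$ of $\mathcal T$.

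Use polar coordinates in each mode. The radial displacements, together with those of the two real coefficients, range over a ball of radius $R$ in dimension $N/2+1$. The $R$-neighbourhood of $\mathcal T$ thus has volume at most
$$(C/N)^{N/2+1}\prod_k2\pi(\sqrt2A_k+R)\le C^NN^{-N/2-1}\prod_{k\in\Lambda'}A_k .$$
Hence the number of these rearrangements is at most $C^NN^{N/2-1}\prod_{\Lambda'}A_k$.

Now fix one of them. Any two points of $\mathcal T$ within $\varepsilon\sqrt N$ of it have phase differences $\Delta_k\in(-\pi,\pi]$ with $\sum_{\Lambda'}A_k^2\Delta_k^2\le C\varepsilon^2N$. By the volume formula for an ellipsoid, these points have uniform measure at most $(C\varepsilon)^{|\Lambda'|}/\prod_{\Lambda'}A_k$.

Multiplying the two bounds gives
$$C^N(N\varepsilon)^{|\Lambda'|}N^{N/2-1-|\Lambda'|}\le(eC)^N(N\varepsilon)^{N/4},$$
where we used $N^{N/\ell}=e^N$. This proves Theorem 2. ∎

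## 5. APPLICATIONS

**Distorted ARMA data—** A stationary Gaussian ARMA process with no poles or zeros on the unit circle satisfies Eq. (1). Theorem 1 therefore applies to it under every strictly increasing measurement function, with no smoothness or moment assumption. The scheme needs neither the order of the process nor $B$.

Any statistic $\sum_\tau w_\tau\Gamma(\tau)$ with $|w_\tau|\le1$ then differs between the scores of data and surrogate by at most $N^{-1/2}$, up to logarithms. This holds simultaneously for all such weights, however many lags they involve.

**Gaussian data on the measured scale—** If $s_n=x_n$, one can constrain the raw periodogram. Use the sorted data in place of the scores and put $\tilde z=z=x$. Theorem 1 continues to hold, with the following changes to the proof.

The series $y^0=Ux$ has law $\mu$ exactly, so the second half of the proof of Lemma 3 is not needed. Lemma 2, applied to $x$ and to $Ux$, gives $d(y^0)\le2\sqrt\ell$. Whp we also have $\|x\|_\infty\le2\sqrt\ell$, $|x|^2/N=1+o(1)$ and $\sum x_n=o(N)$. In Lemma 6 we now have $\langle g,\mathbf 1\rangle=0$ and $2\langle g,y\rangle=-|g|^2$.

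It remains to replace Eq. (8). Put
$$H(\delta)=\int_{|\eta|\le3\sqrt\ell}\bigl|(n_x-N\Phi)(\eta-\delta)-(n_x-N\Phi)(\eta)\bigr|\,d\eta .$$
Lemma 1(a) gives $\mathbb EH(\delta)\le C\ell^{1/4}\sqrt{N|\delta|}$. Since $\gamma^2/2\le\sigma^2\le\gamma^2$, the density of $\sigma\zeta$ is at most $\sqrt2$ times that of $\gamma\zeta$. The integrated bias, averaged over the data, is therefore at most
$$C\sqrt\ell\,N\gamma^2+\sqrt2\,\mathbb EH(\gamma\zeta)\le C\sqrt{\ell N\gamma}.$$
So the probability bound in Lemma 7 holds on average over the data, which suffices for the union bound over $t$.

## 6. DISCUSSION

For the constraint of a full periodogram, the computational burden of annealing can be avoided. A nearly linear number of operations gives accuracy $N^{-1}$ up to logarithms, which improves the one-step guarantee by a factor of about $\sqrt N$. The phases remain diffuse, and Theorem 2 shows that a better power of $N$ would require giving up this property. It does not exclude isolated rearrangements with a still better spectrum.

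The result has definite limits. It concerns periodic autocovariances of the normal scores, or of the raw values when these are Gaussian. The multivariate, nonstationary and unevenly sampled constraints of Ref. [1] are not covered. Success is proved only under the null hypothesis, although it can be checked on any data set. The theorems describe the accuracy and randomness of the surrogates, and do not establish the level of a test with an arbitrary statistic.

Finally, the powers of $\log N$ are far too large to serve as practical settings. The statements are asymptotic, and we report no numerical experiments.
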